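\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cone}{\mathcal{C}}
\begin{document}
\title{\bf Charged Wormhole Solutions without Exotic Matter in $f(R,G)$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $f(R,G)$ gravity admits smooth, geodesically complete,
asymptotically flat charged wormholes whose matter obeys the null, weak,
strong and dominant energy conditions at every point. The solutions have
$f_R>0$ and contain no thin shell. They exist for every analytic
Lagrangian with $f(0,0)=0<f_R(0,0)$ whose Hessian determinant is not
identically zero. For analytic Lagrangians $f_1(R)+f_2(G)$ with the same
vacuum, they exist if and only if $f_2$ is nonlinear. For
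$R+\lambda R^2+f_2(G)$ with $\lambda\neq0$ and $f_2$ nonlinear, the matter
can be a charged perfect fluid with positive pressure and subluminal sound
speed, so that the causality and cracking criteria also hold everywhere.
The method is to replace the centre of a regular star by a small throat.
Stability under gravitational perturbations is not claimed.
\end{abstract}

\section{Introduction}

A traversable wormhole joins two asymptotically flat regions without a
horizon. Morris and Thorne \cite{MT} showed that in general relativity its
throat needs exotic matter, which violates the null energy condition. In a
modified theory, higher-curvature terms may supply this violation instead.
This idea was developed by Lobo and Oliveira \cite{LO} and by Harko et al
\cite{HLMS}. The difficulty is global, since the matter must be ordinary all
the way from the throat to infinity. Bronnikov and collaborators \cite{BS}
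showed that this is impossible in $f(R)$ gravity if the effective
gravitational coupling stays positive.

Wormholes respecting energy conditions have been obtained with extra
dimensions \cite{MN}, with an independent connection and thin shells
\cite{RLL}, and with a direct coupling of matter to geometry \cite{RK}.
Kanti et al \cite{KKK} found four-dimensional wormholes supported by a
dilaton coupled to the Gauss-Bonnet invariant
\[
G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}.
\]
These need a thin shell at the throat. Tangphati et al \cite{TBPA} recently
reported that, on the scalar-Gauss-Bonnet backgrounds they computed, the
total stress of such a shell violates the radial null energy condition.
Ca\~nate et al \cite{CSK} supported the Ellis metric by an electric field
and a scalar whose Gauss-Bonnet coupling is adapted to that metric.

In $f(G)$ and $f(R,G)$ gravity, the energy conditions have been examined for
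particular models and solutions. Sharif et al \cite{SNH} studied $f(G)$
wormholes with isotropic matter through Noether symmetries. Shamir and Zia
\cite{SZ} considered $R+\lambda R^2+G^n$ and found the null and weak
conditions to hold in limited radial ranges. Ashraf et al \cite{AMJZ}
obtained embedded wormholes containing exotic matter. Gul and Sharif
\cite{GS} studied charged wormholes in the model
\begin{equation}\label{model}
f(R,G)=R+\lambda R^2+\alpha G^n+\beta G\ln G .
\end{equation}
For one set of couplings, their plots show an anisotropic fluid which passes
the causality and cracking tests, but which has negative density and
violates all four energy conditions.

This paper shows that exotic matter is unnecessary in a generic $f(R,G)$
theory. For a given $f$, we construct charged wormholes with $f_R>0$ that
obey all four conditions everywhere (Theorem \ref{T1}). We determine exactly
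which separable analytic theories, and which models (\ref{model}), have such
solutions (Corollary \ref{C1}). We also obtain solutions that pass both
tests of \cite{GS} with an ordinary perfect fluid (Theorem \ref{T2}). To our
knowledge, no global existence theorem of this kind was known in $f(R,G)$ or
$f(G)$ gravity. Two ideas are borrowed. A wormhole at the centre of a star
was considered, with a phantom field, by Dzhunushaliev et al \cite{DFKK}.
Joining solutions by a small neck is a standard method in geometric analysis
\cite{IMP}.

Section \textbf{2} gives the field equations and two necessary conditions.
In section \textbf{3}, we construct the wormholes and verify the energy
conditions. Section \textbf{4} treats the perfect fluid and the stability
criteria, and section \textbf{5} discusses the results. The stars used in
the construction are given explicitly in Appendix \textbf{A}.

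\section{$f(R,G)$ Gravity and Necessary Conditions}

We use the signature $(-,+,+,+)$ and the action \cite{CENOZ}
\[
\mathcal I=\frac12\int f(R,G)\sqrt{-g}\,d^4x+\int(L_m+L_e)\sqrt{-g}\,d^4x ,
\]
with minimally coupled fluid and Maxwell Lagrangians. Except when discussing
the logarithm in (\ref{model}), we assume that $f$ is real analytic on an
open rectangle containing the origin, with
\begin{equation}\label{vac}
f(0,0)=0,\qquad f_R(0,0)=1 .
\end{equation}
Any positive value of $f_R(0,0)$ can be scaled to $1$. Put $F=f_R$,
$\xi=f_G$ and $V=RF+G\xi-f$. The field equations are
\begin{equation}\label{cov}
F\big(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}\big)
+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F
+4\mathcal P_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta\xi
+\tfrac12Vg_{\mu\nu}=T_{\mu\nu},
\end{equation}
where $T_{\mu\nu}$ is the total stress tensor and
\begin{align*}
\mathcal P_{\mu\alpha\nu\beta}={}&R_{\mu\alpha\nu\beta}
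+g_{\mu\beta}R_{\alpha\nu}+g_{\alpha\nu}R_{\mu\beta}
-g_{\mu\nu}R_{\alpha\beta}-g_{\alpha\beta}R_{\mu\nu}\\
&+\tfrac12R(g_{\mu\nu}g_{\alpha\beta}-g_{\mu\beta}g_{\alpha\nu}).
\end{align*}

We write the static spherical metric in terms of proper distance $l$, which
is regular at a throat:
\begin{equation}\label{metric}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
A prime on a function of $l$ denotes $d/dl$. Define
\[
u=\frac{N'}{N},\quad a=\frac{N''}{N},\quad b=\frac{ur'}{r},\quad
c=\frac{r''}{r},\quad k=\frac{1-r'^2}{r^2}.
\]
The sectional curvatures of the $tl$, $t\theta$, $l\theta$ and $\theta\phi$
planes are $-a$, $-b$, $-c$ and $k$. Therefore
\begin{equation}\label{RG}
R=2(k-a-2b-2c),\qquad G=8(2bc-ak).
\end{equation}
When $k+b\neq0$, these relations are equivalent to
\begin{equation}\label{ac}
a=\frac{b(k-2b-R/2)-G/8}{k+b},\qquad 2c=k-2b-\frac R2-a .
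\end{equation}
Thus prescribing $R$ and $G$ gives a regular second order system for $N$ and
$r$. Differentiation also gives
\begin{equation}\label{ids}
(N'r^2k)'=-\tfrac18Nr^2G,\qquad
[r^3(k-b)]'=\tfrac12r^2r'R+r^3u(b-c).
\end{equation}

Let $T=(\rho,p_r,p_t)$ be the total density and pressures. Equation
(\ref{cov}) becomes
\begin{align}
\rho&=F(k-2c)-F''-\frac{2r'}{r}F'-4k\xi''+\frac{8cr'}{r}\xi'-\frac V2,
\label{rho}\\
p_r&=F(2b-k)+\Big(u+\frac{2r'}{r}\Big)F'
+\Big(4ku-\frac{8br'}{r}\Big)\xi'+\frac V2,\label{pr}\\
p_t&=F(a+b+c)+F''+\Big(u+\frac{r'}{r}\Big)F'-4b\xi''
-4\Big(cu+\frac{ar'}{r}\Big)\xi'+\frac V2.\label{pt}
\end{align}
The first and third equations can be written as
\begin{align}
[r^2(F'+4k\xi')]'&=r^2[F(k-2c)-V/2-\rho],\label{d1}\\
[Nr(F'-4b\xi')]'&=Nr[p_t-F(a+b+c)-V/2].\label{d2}
\end{align}
For every metric, the Bianchi identity gives
\begin{equation}\label{cons}
p_r'+u(\rho+p_r)+\frac{2r'}{r}(p_r-p_t)=0 .
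\end{equation}
Any smooth charge function $q(l)$ solves the Maxwell equations with charge
density $q'/(4\pi r^2)$. The density and pressures of the fluid are then
\begin{equation}\label{fluid}
(\varrho,P_r,P_\bot)=T-\E\,(1,-1,1),\qquad \E=\frac{q^2}{8\pi r^4},
\end{equation}
and (\ref{cons}) is its equation of equilibrium. The null, weak, strong and
dominant energy conditions hold strictly when $(\varrho,P_r,P_\bot)$ lies in
the open convex cone
\[
\Cone=\{\varrho>|P_r|,\quad\varrho>|P_\bot|,\quad\varrho+P_r+2P_\bot>0\}.
\]
In that case $T\in\Cone$ as well.

By a \emph{wormhole} we mean a metric (\ref{metric}) with $N$ and $r$ smooth
and positive for all real $l$, such that $r\to\infty$, $|r'|\to1$,
$N\to N_\pm>0$ and $N'\to0$ as $l\to\pm\infty$. It is geodesically complete,
because $N^2\dot t$ is conserved along a geodesic, which bounds both
$\dot t$ and the spatial speed. Its shape function is $h=r^3k$. We call a
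wormhole \emph{non-exotic} if $F>0$ and the fluid obeys all four energy
conditions everywhere.

There are two obstructions. The second is the known $f(R)$ no-go theorem
\cite{BS}, whose proof we include.

\begin{proposition}\label{P1}
(i) On every wormhole, $G$ vanishes somewhere.
(ii) If $\xi$ is constant and $F>0$ on a wormhole, then $\varrho+P_r<0$
somewhere.
\end{proposition}

\begin{proof}
The first identity in (\ref{ids}) gives $\int_{-\infty}^{\infty}Nr^2G\,dl=0$,
which proves (i). For constant $\xi$, Eqs.(\ref{rho}) and (\ref{pr}) give
\[
\bigg[\frac{(r\sqrt F)'}{NF}\bigg]'
=-\frac{r}{2NF^{3/2}}\bigg(\varrho+P_r+\frac{3F'^2}{2F}\bigg).
\]
Suppose $\varrho+P_r\ge0$. Then $r\sqrt F$ is a concave function of
$y=\int NF\,dl$. At an asymptotically flat end, where we always require
$R,G\to0$, we have $F\to1$. Hence $r\sqrt F\to\infty$ at both ends, which is
impossible for a concave function.
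\end{proof}

As in this proof, the decay $R,G\to0$ is understood to be part of the
definition of a wormhole.

\section{Traversable Wormhole Geometry}

We start from a regular star, remove a small ball about its centre, and join
two copies of what remains by a neck. The neck has large curvature, but $R$
and $G$ remain bounded on it.

\subsection{The Star and the Neck}

By a \emph{star} we mean an asymptotically flat metric (\ref{metric}) on
$l\ge0$ with a smooth centre at $l=0$, normalized by $N(0)=1$. Its functions
carry a subscript $*$, and their central values a subscript $0$. The symbol
$r_0$ is reserved for the throat radius. Scalars of the star are smooth even
functions of $l$. At the centre, $b=a_0$ and $c=-k_0$, so that
\[
R_0=6(k_0-a_0),\qquad G_0=-24a_0k_0 .
\]
The following lemma is proved in Appendix \textbf{A}.

\begin{lemma}\label{L1}
For every $f$ obeying (\ref{vac}), there are stars of positive mass with
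$F>0$, $r'>0$, $dh/dr<1$ and $a_0,k_0>0$, of each of the following kinds.

(I) The vector $(1+l)^4T$ stays in a compact subset of $\Cone$. Moreover,
$R_0>0$ and $-G_0<R_0^2/1000$. The point $(R_0,G_0)$ can be chosen outside
any given nowhere dense set.

(II) The functions $P=(p_r+p_t)/2$, $\E=(p_t-p_r)/2$ and $\varrho=\rho-\E$
satisfy
\begin{equation}\label{open}
\E>0,\qquad 0<P<\varrho,\qquad \varrho'<P'<0\qquad (l>0).
\end{equation}
At the centre, $0<P<\varrho$ and $\varrho''<P''<0<\E''$. Every negative
value of $G_0$ sufficiently close to zero occurs.
\end{lemma}

A \emph{neck} is a metric with the initial values
\begin{equation}\label{init}
N(0)=1,\qquad r(0)=r_0>0,\qquad N'(0)=r'(0)=0 .
\end{equation}
For a neck, integration of (\ref{ids}) gives
\begin{align}
k-b&=\frac{r_0}{r^3}+\frac1{r^3}\int_0^l
\big[\tfrac12r^2r'R+r^3u(b-c)\big]dl,\label{X}\\
ku&=-\frac1{8Nr^2}\int_0^lNr^2G\,dl,\qquad kb=\frac{r'}{r}\,ku .\label{Y}
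\end{align}
We fix a unit of length and work on $0\le l\le\delta$, with $r_0\le\delta$
and $\delta$ small. The constants $C$, and those implied by $O(\cdot)$, never
depend on $\delta$ or $r_0$.

\begin{lemma}\label{L2}
Let $A\ge1$, and let $\delta$ be small in terms of $A$. Suppose a neck obeys
$|R|\le A$ and $1/A\le-G\le A$ on $[0,l_1]$, where $l_1\le\delta$. On this
interval, $1\le N\le2$ and
\begin{gather}
\frac l3\le rr'\le2l,\qquad r_0^2+\frac{l^2}3\le r^2\le(r_0+l)^2,\qquad
k\ge\frac1C\Big(1+\frac{r_0}{r^3}\Big),\label{b1}\\
0\le ku\le\frac l8\sup|G|,\qquad 0\le kb\le\frac38\sup|G|,\label{b2}\\
|a|+b+\Big|k-\frac{r_0}{r^3}\Big|+\Big|c-\frac{r_0}{2r^3}\Big|\le C,
\label{b3}\\
k-b=\frac{r_0}{r^3}+\frac1{r^3}\int_{r_0}^r
\Big(\frac R2+O(\delta^2)\Big)r^2dr.\label{b4}
\end{gather}
If also $(R,G)=(R_0,G_0)+O(\delta^2)$, then
\begin{equation}\label{b5}
\Big(a,b,c,k,\frac{lr'}r\Big)=(a_0,a_0,-k_0,k_0,1)+O(e),\qquad
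e=\delta^2+\frac{r_0}{r^3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $B=300A^2$. At $l=0$ we have $k=r_0^{-2}$, and (\ref{ac}) gives
$(rr')'=\frac12+O(r_0^2)$. Hence the inequalities
\begin{equation}\label{boot}
|k-r_0/r^3|\le B,\qquad k\ge1/B,\qquad rr'\ge l/3
\end{equation}
hold near $l=0$. We show that they improve on any interval $[0,l]$ on which
they hold.

On such an interval, $0\le r'<1$, so $r\le r_0+l\le2\delta$. Equation
(\ref{Y}) gives $u\ge0$, so $Nr^2$ increases. This gives (\ref{b2}), since
$lr'/r\le3r'^2\le3$. It also gives $1\le N\le2$. Now (\ref{ac}) yields
(\ref{b3}), and
\[
(rr')'=1-r^2k+r^2c=1-\frac{r_0}{2r}+O(\delta^2)\in[2/5,2].
\]
This improves the last inequality in (\ref{boot}) and gives (\ref{b1}).

Since $|b-c|\le Ck$, we have $|r^3u(b-c)|\le Cr^3l\le Cr^4r'$. Thus
(\ref{X}) implies (\ref{b4}), and $|k-b-r_0/r^3|\le A$. It follows that
$b(b-A)\le kb\le A$, so $b\le2A$. Hence $|k-r_0/r^3|\le3A<B$.

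If $r\le2r_0$, this gives $k\ge1/(8r_0^2)-3A>1/B$. If $r\ge2r_0$, then
$r'^2=1-r^2k\ge1/4$ and $\int_0^lr^2dl\ge(r^3-r_0^3)/3\ge7r^3/24$. Equation
(\ref{Y}) now gives $kb\ge7/(768A)$, and so $k\ge7/(1536A^2)>1/B$. By
continuity, (\ref{boot}) and its consequences hold on $[0,l_1]$.

For (\ref{b5}), note that $r_0/r\le\sqrt{r_0/r}\le r^2+r_0/r^3=O(e)$ and
\[
0\le1-r'\le r^2k\le\sqrt{r_0/r}+Cr^2 .
\]
As $r\ge l/\sqrt3$, we get $\int_0^l(1-r')dl\le C(\sqrt{r_0l}+r^2l)=O(re)$.
Therefore the bounded quantities $r'$, $l/r$ and $3r^{-3}\int_0^lr^2dl$ all
equal $1+O(e)$. Also $N=1+O(\delta^2)$. Equations (\ref{b4}) and (\ref{Y})
give
\[
k-b=k_0-a_0+O(e),\qquad kb=k_0a_0+O(e).
\]
Using $k+b=\sqrt{(k-b)^2+4kb}$, and then (\ref{ac}), we obtain (\ref{b5}).
\end{proof}

We next identify the limit of a neck as $r_0\to0$. Call a metric on
$(0,\delta]$ \emph{centred} if $r\to0$ and $N\to1$ as $l\to0$, if $r'>0$,
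$b\ge0$ and $k>0$, and if $|a|,b,|c|,k,1/k\le C$. The stars of Lemma
\ref{L1} are centred for small $\delta$. So is any smooth limit, as
$r_0\to0$, of the necks in Lemma \ref{L2}.

\begin{lemma}\label{L3}
Let $\Delta$ denote the difference between two centred metrics at equal $l$,
and let $D=\sup(|\Delta R|+|\Delta G|)$. For small $\delta$,
\[
|\Delta a|+|\Delta b|+|\Delta c|+|\Delta k|+|\Delta N|
+\frac{|\Delta u|+|\Delta r|}{l}\le CD .
\]
\end{lemma}

\begin{proof}
Put $d=\sup(|\Delta b|+|\Delta k|)$. From $r'=\sqrt{1-r^2k}$ we get
$r=l+O(l^3)$ and $|\Delta r'|\le C(l|\Delta r|+l^2d)$. Hence
$|\Delta r|\le Cl^3d$ and $|\Delta r'|\le Cl^2d$. From $u=br/r'$ we get
$|\Delta u|\le Cld$ and $|\Delta N|\le Cl^2d$. Equation (\ref{ac}) gives
$|\Delta a|+|\Delta c|\le C(d+D)$. Both metrics satisfy (\ref{X}) and
(\ref{Y}) with $r_0=0$. Subtracting, we find
\[
|\Delta(k-b)|+|\Delta(kb)|\le C(D+\delta^2d).
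\]
Since $k+b=\sqrt{(k-b)^2+4kb}\ge1/C$, this gives $d\le C(D+\delta^2d)$.
Thus $d\le CD$ for small $\delta$.
\end{proof}

The joining is done as follows. Fix $\delta$. Suppose we have necks which
are smooth and even on $[-\delta,\delta]$, obey Lemma \ref{L2}, and converge
to a star in $C^\infty([\delta/2,\delta])$ as $r_0\to0$. Take a fixed smooth
cutoff $0\le\chi\le1$, equal to $1$ for $l\le\delta/2$ and to $0$ for
$l\ge3\delta/4$. Define
\begin{equation}\label{glue}
(N,r)=\chi\,(N,r)_{\rm neck}+(1-\chi)(N_*,r_*)
\end{equation}
for $l\ge0$, and extend evenly. This is a wormhole, and it solves the field
equations exactly with the source (\ref{rho})--(\ref{pt}). On
$[\delta/2,\delta]$, the metric and the source converge smoothly to those of
the star. Hence \emph{every strict inequality obeyed by the star on this
interval persists for small $r_0$}.

The Morris-Thorne conditions also hold. We have $h(r_0)=r_0$, $r''(0)>0$ and
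$h/r\to0$, while $r'>0$ gives $h<r$ for $l>0$. Finally,
$dh/dr=r^2(k-2c)$ is $O(\delta^2)$ on the neck, so $dh/dr<1$ everywhere.

\subsection{Energy Conditions}

We now assume one of the following:
\begin{itemize}
\item[(a)] $f_{RR}f_{GG}-f_{RG}^2$ is not identically zero;
\item[(b)] $f=f_1(R)+f_2(G)$ and $f_{GG}$ is not identically zero.
\end{itemize}
The zero set of a nonzero analytic function is nowhere dense. We can
therefore fix a star of kind (I) such that the function in (a) or (b) is
nonzero at $(R_0,G_0)$. The inverse function theorem gives a smooth map
$\Psi(l,s)$ into the $(R,G)$ plane, defined near $(0,0)$ and even in $l$,
such that
\[
\Psi(l,0)=(R_*(l),G_*(l)),\qquad f_R(\Psi)=F_*(l),\qquad
f_G(\Psi)=\xi_*(l)+s .
\]
In case (b), the first component of $\Psi$ is simply $R_*(l)$. Thus we can
change $\xi$ while leaving $F$ unchanged.

Put $\gamma=-G_0>0$, and let $K>0$ be a constant to be chosen. We define the
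neck by Eqs.(\ref{ac}) with $(R,G)=\Psi(l,s(l))$, together with
\begin{equation}\label{sm}
s'=-\frac{m}{4r^2k},\qquad
m'=\frac{Kr_0}{r}+\frac{15\gamma r'}{rk^2}\,m,\qquad s(0)=m(0)=0,
\end{equation}
and (\ref{init}). This initial value problem is regular. By reflection
symmetry, $N$, $r$ and $s$ are even and $m$ is odd. The resulting metric has
$F=F_*$ and $\xi=\xi_*+s$. The first term in $m'$ will supply positive
energy near the throat. The second will dominate the pressures which $s$
itself produces. The constants below do not depend on $K$.

\medskip\noindent\emph{Existence and convergence.}
As long as $|s|\le\delta^2$, we have $(R,G)=(R_0,G_0)+O(\delta^2)$, and
Lemma \ref{L2} applies. For small $\delta$, Eq.(\ref{b4}) and
$\gamma<R_0^2/1000$ give
\begin{equation}\label{klow}
k\ge\frac{R_0}7+\frac{r_0}{2r^3},\qquad
\frac{15\gamma}{k^2}\le\min\Big\{1,\frac{60\gamma r^6}{r_0^2}\Big\}.
\end{equation}
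Set $r_1=r_0^{1/3}$. We use the second entry of the minimum for $r\le r_1$
and the first for $r\ge r_1$. The integrating factor of the equation for $m$
is then at most $\exp(10\gamma)(1+r/r_1)$. By (\ref{b1}),
$\int_0^ldl/r\le C|\ln r_0|$. Hence
\[
0\le m\le CKr_0|\ln r_0|\Big(1+\frac r{r_1}\Big),\qquad
|s'|\le\frac{Cmr}{r^3+r_1^3}\le CKr_1|\ln r_0| .
\]
For fixed $K$ and $\delta$, both bounds tend to zero with $r_0$. So for
small $r_0$ the solution never reaches $|s|=\delta^2$, and it exists on all
of $[0,\delta]$.

On each compact subinterval of $(0,\delta]$, the unknowns stay in a compact
set, independent of $r_0$, on which the system is smooth. By the
Arzel\`a-Ascoli theorem, every sequence $r_0\to0$ has a subsequence along
which they converge with all derivatives. The limit is centred and has
$s=0$, so it has the same $R$ and $G$ as the star. By Lemma \ref{L3}, it is
the star. Thus the whole family converges, and (\ref{glue}) applies.

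\medskip\noindent\emph{The source on the neck.}
Write $T=T^{(0)}+T^{(s)}$, where $T^{(s)}$ collects the terms of
(\ref{rho})--(\ref{pt}) that contain $s'$ or $s''$. Let $\varphi$ be $F_*$
or $\xi_*$. The quantities $\varphi$, $\varphi''$ and $V$ differ from their
central values by $O(\delta^2)$. By Lemma \ref{L2}, $r'\varphi'/r$ is
bounded and equals $\varphi''(0)+O(e)$, while $u\varphi'$, $ku\varphi'$ and
$cu\varphi'$ are $O(\delta^2)$. Since $T^{(0)}$ is of first degree in
$a,b,c,k$, Eq.(\ref{b5}) gives
\begin{equation}\label{T0}
T^{(0)}=T_*(0)+O(\delta^2)+O(r_0/r^3).
\end{equation}

Put $Z=\gamma mr'/(r^3k^2)\ge0$. Using (\ref{sm}) and $(r^2k)'=-2rr'c$, we
find
\begin{align*}
\rho^{(s)}&=\frac{m'}{r^2}=\frac{Kr_0}{r^3}+15Z,\qquad
p_r^{(s)}=\frac{m}{r^3k}(2br'-kur),\\
p_t^{(s)}&=\frac bk\,\rho^{(s)}
+\frac m{r^3k}\Big(\frac{2bcr'}k+cur+ar'\Big).
\end{align*}
For small $\delta$, we have $|G|\le4\gamma/3$ and $0\le R/2\le4k$. From
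(\ref{b1}), (\ref{b2}), (\ref{klow}) and $r^2k\le1$, it follows that
\[
0\le b\le\frac\gamma{2k}\le\frac k{30},\qquad
0\le kur\le\frac{\gamma r'}{2k}.
\]
Equation (\ref{ac}) then gives $|a|\le3\gamma/k\le k$ and $|c|\le5k/2$.
Consequently, $|p_r^{(s)}|\le Z$ and $|p_t^{(s)}-(b/k)\rho^{(s)}|\le7Z$.

Take a constant charge with $q^2\le8\pi r_0^2$, so that $\E\le r_0/r^3$.
Combining these bounds with (\ref{fluid}) and (\ref{T0}), we obtain
\begin{align*}
(\varrho,P_r,P_\bot)={}&\big[T_*(0)+O(\delta^2)\big]
+\frac{r_0}{r^3}\Big[K\Big(1,0,\frac bk\Big)+O(1)\Big]\\
&+Z\Big(15,\ \vartheta_1,\ \frac{15b}k+7\vartheta_2\Big),
\qquad|\vartheta_1|,|\vartheta_2|\le1 .
\end{align*}
We first choose $\delta$ so small that the first bracket lies in $\Cone$. We
next choose $K$ so large that the second lies in $\Cone$, and finally take
$r_0$ small. The last term lies in the closure of $\Cone$. Hence the sum
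lies in $\Cone$.

For $l\ge\delta/2$, the vector $(1+l)^4T$ of the metric (\ref{glue}) stays
in a compact subset of $\Cone$, uniformly for small $r_0$. Here $(1+l)^4\E$
tends to zero uniformly with $r_0$. So the fluid lies in $\Cone$ in this
region too. Finally, $F=F_*>0$ outside the joining interval, and $F>0$
persists inside it. We have proved the following result.

\begin{theorem}\label{T1}
Let $f$ be analytic, obey (\ref{vac}), and satisfy (a) or (b). For every
sufficiently small $r_0>0$ and every constant charge with
$q^2\le8\pi r_0^2$, the theory has a smooth, reflection symmetric wormhole
with throat radius $r_0$, charge $q$ and positive mass. It has $f_R>0$, and
its fluid obeys the null, weak, strong and dominant energy conditions
strictly at every point.
\end{theorem}

Proposition \ref{P1} supplies a converse. If $f_2$ is linear, part (ii)
applies. If $\beta\neq0$ in (\ref{model}), then $f_G$ diverges at $G=0$,
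even when $\ln G$ is read as $\ln|G|$. By part (i), the field equations are
then undefined somewhere on every wormhole.

\begin{corollary}\label{C1}
An analytic theory $f_1(R)+f_2(G)$ obeying (\ref{vac}) has a non-exotic
wormhole if and only if $f_{GG}\not\equiv0$. For integer $n\ge2$, the model
(\ref{model}) has one if and only if $\alpha\neq0$ and $\beta=0$.
\end{corollary}

\section{Perfect Fluid Wormholes and Stability Criteria}

The stability criteria used in \cite{GS} concern the sound speeds
$v_{sr}^2=dP_r/d\varrho$ and $v_{st}^2=dP_\bot/d\varrho$. The causality
condition requires both to lie in $[0,1]$. The cracking criterion
\cite{Her,AHN} restricts their difference. We now satisfy both criteria,
together with the energy conditions, for
\begin{equation}\label{quad}
f=R+\lambda R^2+f_2(G),\qquad\lambda\neq0,
\end{equation}
where $f_2$ is analytic near $0$, nonlinear, and $f_2(0)=0$.

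\subsection{Construction of the Neck}

Fix a star of kind (II) with $f_{GG}(G_0)\neq0$. Then $R=(F-1)/(2\lambda)$,
and $G$ is a smooth function of $\xi$ near $\xi_0$. The functions
\[
\omega(l)=-P_*'/u_*,\qquad w(l)=P_*'/\varrho_*'
\]
are smooth and even near $l=0$, with $\omega>0$ and $0<w<1$. For a charged
perfect fluid, $T=(\varrho+\E,P-\E,P+\E)$, and (\ref{cons}) reads
\begin{equation}\label{Q}
(r^4\E)'=r^4[P'+u(\varrho+P)].
\end{equation}
At the centre of the star, this gives
$a_0(\varrho_0+P_0-\omega(0))=3\E_*''(0)>0$.

We take $N,r,F,\xi,\varrho,P$ as unknowns. We impose (\ref{ac}), with $R$
and $G$ expressed through $F$ and $\xi$, and
\begin{equation}\label{sys}
\rho+p_r=\varrho+P,\qquad p_r+p_t=2P,\qquad P'=-\omega u,\qquad
\varrho'=P'/w,
\end{equation}
where $\rho,p_r,p_t$ stand for (\ref{rho})--(\ref{pt}). The first two
equations determine $F''+4k\xi''$ and $F''-4b\xi''$, so the system is
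regular when $k+b>0$. They say that the source has the charged perfect fluid
form, with $\E=P-p_r$. The star itself solves this system. For the neck, we
use (\ref{init}) and
\[
F=F_0/2,\quad\xi=\xi_0,\quad F'=\xi'=0,\quad\varrho=\varrho_0,\quad P=P_0
\qquad\text{at }l=0 .
\]
The solution is even in $l$.

Consider the region
\begin{equation}\label{box}
F_0/4\le F\le2F_0,\qquad
|\xi-\xi_0|+|\varrho-\varrho_0|+|P-P_0|\le\eta .
\end{equation}
We fix $\eta$ so small that $2G_0\le G\le G_0/2$, $0<P<\varrho$ and
$\varrho+P>\omega$ hold in this region for small $l$. While the solution
stays in it, $V$ is bounded and (\ref{b1})--(\ref{b4}) apply. In particular,
$u=O(l)$, so $\varrho-\varrho_0$ and $P-P_0$ are $O(l^2)$. At the throat,
Eq.(\ref{pr}) gives $r^4\E=F_0r_0^2/2+O(r_0^4)$. By (\ref{Q}), the
derivative $(r^4\E)'=r^4u(\varrho+P-\omega)$ is nonnegative and $O(r^4l)$.
Therefore
\begin{equation}\label{Epos}
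\E>0,\qquad \E=\frac{F_0r_0^2}{2r^4}+O(1).
\end{equation}

To control $F$ and $\xi$, set
\[
\hat F=F_0\Big(1-\frac{r_0}{2r}\Big),\qquad\Phi=F-\hat F,\qquad
\Pi=Nr(\Phi'-4b\xi').
\]
By (\ref{b1}), $\hat F'=F_0r_0r'/(2r^2)=O(kl)$. Since $k-2c=O(1)$, the right
side of (\ref{d1}) is $O(r^2+r_0^2/r^2)$. Moreover,
\[
\int_0^l\frac{r_0^2}{r^2}\,dl\le C\min\{l,r_0\}\le\frac{Cr_0l}r .
\]
Thus $F'+4k\xi'=O(kl)$, which gives
\begin{equation}\label{xi}
4\xi'=-\Phi'/k+O(l),\qquad\Pi=Nr\big[(1+b/k)\Phi'+O(l)\big].
\end{equation}
Next, Eqs.(\ref{d2}), (\ref{b3}) and (\ref{Epos}) give
\[
[Nr(F'-4b\xi')]'=Nr\Big[\frac{F_0r_0^2}{2r^4}-\frac{Fr_0}{2r^3}+O(1)\Big].
\]
On the other hand, $u\hat F'=O(1)$, and (\ref{b3}) gives
\[
(r\hat F')'=\frac{F_0r_0}2\Big(c+k-\frac1{r^2}\Big)
=r\Big[\frac{F_0r_0^2}{2r^4}-\frac{\hat Fr_0}{2r^3}+O(1)\Big].
\]
The large terms cancel on subtraction, leaving
\begin{equation}\label{Pi}
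\Pi'=-\frac{Nr_0}{2r^2}\Phi+O(r),\qquad\Phi(0)=\Pi(0)=0 .
\end{equation}

Let $\psi(l)=\sup_{0<y\le l}|\Phi'(y)|/y$. It is finite because
$\Phi'(0)=0$, and $|\Phi|\le\psi l^2/2$. From (\ref{xi}), (\ref{Pi}) and
$l\le\sqrt3\,r$, we obtain
\[
\psi(l)\le C+C\int_0^l\frac{r_0}{r^2}\,\psi\,dl .
\]
By (\ref{b1}), $\int_0^lr_0r^{-2}dl\le\sqrt3\,\pi/2$. Gronwall's inequality
therefore gives $\psi\le C$. Hence
\begin{equation}\label{Fxi}
|\Phi'|+|\xi'|\le Cl,\qquad|\Phi|+|\xi-\xi_0|\le Cl^2 .
\end{equation}
Since $F_0/2\le\hat F<F_0$, the solution stays strictly inside (\ref{box})
for small $\delta$. It therefore exists on $[0,\delta]$.

As in section \textbf{3}, subsequences converge smoothly on compact subsets
of $(0,\delta]$ when $r_0\to0$. A limit is centred and solves (\ref{sys}).
By (\ref{Epos}) and (\ref{Fxi}), it has $r^4\E\to0$ and $F',\xi'=O(l)$ as
$l\to0$. It also has the same central values of $F,\xi,\varrho,P$ as the
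star.

Compare this limit with the star, and put
$D_1=\sup(|\Delta F|+|\Delta\xi|)$. Lemma \ref{L3} applies with $D\le CD_1$.
Integrating the last two equations of (\ref{sys}), and then (\ref{Q}), gives
\[
|\Delta\varrho|+|\Delta P|+|\Delta\E|\le CD_1 .
\]
Integrating (\ref{d1}) and (\ref{d2}) from $l=0$ now gives
\[
|\Delta(F'+4k\xi')|+|\Delta(F'-4b\xi')|\le ClD_1 .
\]
As $k+b\ge1/C$ and $\xi'=O(l)$, we get $|\Delta F'|+|\Delta\xi'|\le ClD_1$.
Thus $D_1\le C\delta^2D_1$, so $D_1=0$ for small $\delta$. The necks
therefore converge to the star, and we can form the wormhole (\ref{glue}).

\subsection{Causality Condition and Herrera Cracking}

On this wormhole, define $P$, $\E$ and $\varrho$ from $T$ as in Lemma
\ref{L1}(II). The inequalities (\ref{open}) hold on the neck by (\ref{sys}),
(\ref{box}) and (\ref{Epos}), because $u>0$ for $l>0$. They persist on the
joining interval, and they hold on the star. Likewise, $F>0$ in all three
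regions. At the throat itself, $\E>0$ and $0<P<\varrho$.

Thus $q=(8\pi r^4\E)^{1/2}$ is real and smooth, and the fluid (\ref{fluid})
is isotropic with $0<P<\varrho$. Its density decreases strictly with $|l|$,
so it obeys a barotropic equation of state $P=P(\varrho)$. The ratio
$dP/d\varrho=P'/\varrho'$ lies in $(0,1)$, and it equals $w(0)\in(0,1)$ at
the throat. The two sound speeds coincide. This satisfies the cracking bound
$|v_{sr}^2-v_{st}^2|\le1$ used in \cite{GS}, as well as the stronger
requirement $-1\le v_{st}^2-v_{sr}^2\le0$ of \cite{AHN}. We have proved the
following result.

\begin{theorem}\label{T2}
For every theory (\ref{quad}) and every sufficiently small $r_0>0$, there is
a smooth, reflection symmetric wormhole with throat radius $r_0$, positive
mass and $f_R>0$. Its source is a Maxwell field and a charged barotropic
perfect fluid, and at every point
\[
0<P<\varrho,\qquad0<v_{sr}^2=v_{st}^2<1 .
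\]
In particular, all four energy conditions, the causality condition and the
cracking criterion hold on the whole spacetime.
\end{theorem}

\section{Final Remarks}

We have shown that a generic analytic $f(R,G)$ theory with a Minkowski
vacuum contains charged wormholes made of ordinary matter. The Lagrangian is
given in advance and is not reconstructed from the metric. Among separable
theories, any nonlinear dependence on $G$, however weak, removes the $f(R)$
obstruction. The reason is visible in (\ref{rho}). The term $-4k\xi''$ is as
large as the curvature of the throat, even when $\xi$ changes very little
across it.

The wormholes of \cite{GS} violate all four energy conditions, and those of
\cite{SZ} obey the null and weak conditions in limited regions. Here all
four hold everywhere, for $R+\lambda R^2+\alpha G^n$ with every $\lambda$,
every $\alpha\neq0$ and every integer $n\ge2$. When $\lambda\neq0$, the
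causality and cracking criteria hold as well.

Two ingredients of \cite{GS} cannot be kept. The logarithmic term is
excluded by Proposition \ref{P1}(i), whatever the matter. The Karmarkar
condition reads $1-r'^2=\text{const}\cdot N'^2$. At an end with nonzero mass
and $N'=O(r^{-2})$, its left side decays like $r^{-1}$, while its right side
is $O(r^{-4})$. For this reason it also fails for the final shape function
of \cite{GS}, which tends to a nonzero constant.

The results have limits. The throat is small, and we give no numerical bound
on its radius. The Riemann tensor there is of order $r_0^{-2}$, so $f$ is
treated as an exact Lagrangian and not as a truncated effective theory. The
fluid has finite mass but extends to infinity. Nonseparable Lagrangians with
identically vanishing Hessian determinant are not covered. Finally, the
sound speed criteria test only the fluid. De Felice et al \cite{DST} found
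an even-parity ghost on static spherical vacuum backgrounds when the Hessian
determinant of $f$ is nonzero. We have not analyzed the gravitational
perturbations of our solutions and do not claim that they are dynamically
stable.

\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{L1} using the Plummer profile $z=(1+x^2)^{-1/2}$, which
also underlies Buchdahl's relativistic polytrope \cite{Buch}. Consider
\begin{gather*}
ds^2=-\frac{\Sigma^2}{\Omega^2}dt^2
+L^2\Omega^2\big[dx^2+x^2(d\theta^2+\sin^2\theta\,d\phi^2)\big],\\
\Omega=1+\epsilon z,\qquad
\Sigma=1-\frac{\epsilon^2z^2}8+\frac{\tau\epsilon z^3}3,
\end{gather*}
with $0\le\tau<1$. We first fix a small $\epsilon>0$ and then take $L$
large. The metric has a smooth centre and mass parameter $\epsilon L$. A
rescaling of $t$ gives $N(0)=1$. Also $r'=(1+\epsilon z^3)/\Omega>0$.

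Let $T^E$ denote the components of the Einstein tensor for $L=1$. The
standard formulas in isotropic coordinates are
\begin{gather*}
\Omega^2\rho^E=-\frac{2(\Omega_{xx}+2\Omega_x/x)}\Omega
+\frac{\Omega_x^2}{\Omega^2},\qquad
\Omega^2p_r^E=-\frac{\Omega_x^2}{\Omega^2}
+\frac{2\Sigma_x}\Sigma\Big(\frac{\Omega_x}\Omega+\frac1x\Big),\\
\Omega^2(p_r^E+p_t^E)=\frac{\Sigma_{xx}+3\Sigma_x/x}\Sigma .
\end{gather*}
Using $z_x=-xz^3$ and $x^2z^2=1-z^2$, we find
\begin{align}
\Omega^2\rho^E&=\frac{6\epsilon z^5}\Omega
+\frac{\epsilon^2z^4(1-z^2)}{\Omega^2},\label{A1}\\
\Omega^2p_r^E&=-\frac{\epsilon^2z^4(1-z^2)}{\Omega^2}
+\frac{(\epsilon^2z^4-4\tau\epsilon z^5)(1+\epsilon z^3)}{2\Omega\Sigma},\\
\Omega^2(p_r^E+p_t^E)&=\frac{\epsilon^2z^6+\tau\epsilon z^5(1-5z^2)}\Sigma .
\label{A3}
\end{align}
In particular, $dh/dr=x^2\Omega^2\rho^E\le6\epsilon+\epsilon^2<1$. The
central curvatures are
\begin{equation}\label{A4}
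k_0=\frac{2\epsilon}{L^2(1+\epsilon)^3},\qquad
\frac{a_0}{k_0}=\frac12
-\frac{(1+\epsilon)(\tau-\epsilon/4)}{2(1-\epsilon^2/8+\tau\epsilon/3)}
=\frac{1-\tau}2+O(\epsilon).
\end{equation}

We next include the nonlinear terms of $f$. Say that a function has order
$j$ if it is $z^j$ times a smooth function of $z\in[0,1]$. Take $L=1$, so
that $d/dl=-(xz^3/\Omega)\,d/dz$. If $\varphi$ has order $j$, then
$\varphi''$, $u\varphi'$ and $r'\varphi'/r$ have order $j+2$. It follows
that $a$ and $b$ have order $3$. So do $k=\epsilon z^3(1+r')/\Omega^3$ and
$c=(k-\rho^E)/2$. Thus $G$ has order $6$, while $R=\rho^E-p_r^E-2p_t^E$ has
order $4$.

For general $L$, the invariants $R$ and $G$ scale as $L^{-2}$ and $L^{-4}$.
Hence $L^2(F-1)$ and $L^2(\xi-f_G(0,0))$ have order $4$, and $L^4V$ has
order $8$, with smooth dependence on $L^{-2}$. So $F>0$ for large $L$, and
(\ref{rho})--(\ref{pt}) give
\begin{equation}\label{A5}
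L^2T=T^E+L^{-2}z^6\,U(z,L^{-2},\tau),
\end{equation}
where $U$ is smooth up to $z=0$, $z=1$ and $L^{-2}=0$.

\medskip\noindent\emph{Kind (I).}
Let $0.998\le\tau\le0.999$. Equations (\ref{A1})--(\ref{A3}) give
\[
T^E=\epsilon z^5\big[(6,\,-2\tau,\,3\tau-5\tau z^2)+O(\epsilon)\big]
+\epsilon^2z^4\big(1,-\tfrac12,\tfrac12\big).
\]
Both explicit vectors lie in a compact subset of $\Cone$. For the first, the
strong energy combination is at least $6-6\tau$. Thus, for small $\epsilon$,
the vector $z^{-4}T^E$ stays in a compact subset of $\Cone$. By (\ref{A5}),
the same is true of $L^2z^{-4}T$ for large $L$. For fixed $L$, the product
$(1+l)z$ is bounded above and away from zero, which gives the claim about
$(1+l)^4T$.

By (\ref{A4}), the ratio $\sigma=a_0/k_0$ lies in $(0,0.0011)$ for small
$\epsilon$. Hence $R_0>0$ and
\[
-\frac{G_0}{R_0^2}=\frac{2\sigma}{3(1-\sigma)^2}<\frac1{1000}.
\]
The ratio $\sigma$ is strictly monotone in $\tau$, and $k_0$ is strictly
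monotone in $L$. The map $(a_0,k_0)\mapsto(R_0,G_0)$ has Jacobian
$144(a_0+k_0)\neq0$. So the values of $(R_0,G_0)$ cover an open set, and any
nowhere dense set can be avoided.

\medskip\noindent\emph{Kind (II).}
Let $\tau=0$. Equations (\ref{A1})--(\ref{A3}) give
\begin{gather*}
P^E=\frac{\epsilon^2z^6}{2\Omega^2\Sigma},\qquad
\E^E=\frac{\epsilon^2z^4(1-z^2)}{\Omega^3}
\Big(\frac1\Omega-\frac1{2\Sigma}\Big),\\
\varrho^E=\frac{6\epsilon z^5}{\Omega^3}
+\frac{\epsilon^2z^4(1-z^2)}{2\Omega^3\Sigma}.
\end{gather*}
The derivatives of the pressure and density with respect to $z$ are
\[
P^E_z=3\epsilon^2z^5(1+O(\epsilon)),\qquad
\varrho^E_z=(30\epsilon z^4+2\epsilon^2z^3)(1+O(\epsilon)).
\]
For small $\epsilon$, the five functions
\[
\frac P{z^6},\qquad\frac{P_z}{z^5},\qquad\frac{\varrho-P}{z^4},\qquad
\frac{(\varrho-P)_z}{z^3},\qquad\frac{\E}{z^4(1-z)},
\]
formed from $T^E$, therefore have positive lower bounds on $[0,1]$.
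Replacing $T^E$ by $L^2T$ changes them by $O(L^{-2})$, according to
(\ref{A5}). For the last function, we use that the correction to $\E$
vanishes at $z=1$, since $p_r=p_t$ at a smooth centre. So the lower bounds
persist for large $L$. As $z'<0$ for $l>0$ and $z''(0)<0$, they give
(\ref{open}) and the central inequalities. Finally, by (\ref{A4}), $G_0$ is
a negative constant times $L^{-4}$. This completes the proof. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{MT} M.S. Morris and K.S. Thorne, Am. J. Phys. \textbf{56} (1988)
395.

\bibitem{LO} F.S.N. Lobo and M.A. Oliveira, Phys. Rev. D \textbf{80} (2009)
104012.

\bibitem{HLMS} T. Harko, F.S.N. Lobo, M.K. Mak and S.V. Sushkov, Phys. Rev.
D \textbf{87} (2013) 067504.

\bibitem{BS} K.A. Bronnikov and A.A. Starobinsky, JETP Lett. \textbf{85}
(2007) 1; K.A. Bronnikov, M.V. Skvortsova and A.A. Starobinsky,
arXiv:1005.3262.

\bibitem{MN} H. Maeda and M. Nozawa, arXiv:0803.1704.

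\bibitem{RLL} J.L. Rosa, J.P.S. Lemos and F.S.N. Lobo, Phys. Rev. D
\textbf{98} (2018) 064054.

\bibitem{RK} J.L. Rosa and P.M. Kull, Eur. Phys. J. C \textbf{82} (2022)
1154; A. Banerjee, T. Tangphati, S. Islam and S. Mukhtar, arXiv:2608.24108.

\bibitem{KKK} P. Kanti, B. Kleihaus and J. Kunz, Phys. Rev. Lett.
\textbf{107} (2011) 271101.

\bibitem{TBPA} T. Tangphati, A. Banerjee, A. Pradhan and R. Abu Hammour,
arXiv:2612.23674.

\bibitem{CSK} P. Ca\~nate, J. Sultana and D. Kazanas, Phys. Rev. D
\textbf{100} (2019) 064007.

\bibitem{SNH} M. Sharif, I. Nawazish and S. Hussain, arXiv:2008.07327.

\bibitem{SZ} M.F. Shamir and S. Zia, arXiv:1712.04330.

\bibitem{AMJZ} A. Ashraf, S. Mumtaz, F. Javed and Z. Zhang,
arXiv:2304.06256.

\bibitem{GS} M.Z. Gul and M. Sharif, \emph{Study of Viable Charged Wormhole
Solutions in $f(R,G)$ Theory}, arXiv:2311.05502.

\bibitem{DFKK} V. Dzhunushaliev, V. Folomeev, B. Kleihaus and J. Kunz,
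arXiv:1102.4454.

\bibitem{IMP} J. Isenberg, R. Mazzeo and D. Pollack, Commun. Math. Phys.
\textbf{231} (2002) 529.

\bibitem{CENOZ} G. Cognola, E. Elizalde, S. Nojiri, S.D. Odintsov and
S. Zerbini, Phys. Rev. D \textbf{73} (2006) 084007.

\bibitem{Her} L. Herrera, Phys. Lett. A \textbf{165} (1992) 206.

\bibitem{AHN} H. Abreu, H. Hern\'andez and L.A. N\'u\~nez, Class. Quantum
Grav. \textbf{24} (2007) 4631.

\bibitem{DST} A. De Felice, T. Suyama and T. Tanaka, arXiv:1102.1521.

\bibitem{Buch} H.A. Buchdahl, Astrophys. J. \textbf{140} (1964) 1512.

\end{thebibliography}
\end{document}
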